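\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmks}[subsection]{Remarks}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rigc}{_{\mathrm{rig,c}}}
\newcommand{\cpt}{_{\mathrm{c}}}
\newcommand{\tot}{_{\mathrm{t}}}
\newcommand{\riso}{\xrightarrow{\ \sim\ }}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[Rigid and Witt Vector Cohomologies]{A Local Proof of the Comparison
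between Rigid and Witt Vector Cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berthelot, Bloch and Esnault showed that, for a separated scheme of finite
type over a perfect field of characteristic $p$, Witt vector cohomology with
compact supports is the slope $<1$ part of rigid cohomology with compact
supports. We deduce this from one computation on the tube of an arbitrary
closed subscheme of affine space. The argument makes no reduction to the
smooth case, and uses neither proper hypercoverings, nor proper descent, nor
the de Rham--Witt complex. It also shows that Witt vector cohomology with
compact supports is independent of the compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors
$W$, and put $K=W[1/p]$. Serre \cite{Se} attached to a proper $k$-scheme $X$
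the groups $H^*(X,W\sO_X)$. For smooth $X$, Bloch \cite{Bl} and Illusie
\cite[II, 3.5]{Il} located them inside crystalline cohomology: up to torsion,
they form the part where the slopes of Frobenius are less than $1$,
\[
H^*_{\mathrm{crys}}(X/K)^{<1}\riso H^*(X,W\sO_X)_K .
\]
Berthelot, Bloch and Esnault removed both hypotheses on $X$, with rigid
cohomology in place of crystalline cohomology. The purpose of this article is
to give a short proof of their result \cite[Theorem 1.1 and 2.9]{BBE}.

\begin{thm}\label{Main}
Let $U$ be a separated $k$-scheme of finite type. Choose an open immersion of
$U$ into a proper $k$-scheme $X$, and a coherent ideal $\sI\subset\sO_X$ with
zero set $X\setminus U$.
\begin{itemize}
\item[(i)] Up to canonical isomorphism, the spaces
$H^*\cpt(U,W\sO_{U,K}):=H^*(X,W\sI)_K$ depend only on $U$.
\item[(ii)] There is a canonical isomorphism
\begin{equation}\label{Iso}
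H^*\rigc(U/K)^{<1}\riso H^*\cpt(U,W\sO_{U,K}).
\end{equation}
It commutes with Frobenius, with pull-back by proper morphisms, with
push-forward by open immersions, and with the excision sequences.
\end{itemize}
\end{thm}

The proof in \cite{BBE} is a reduction to the theorem of Bloch and Illusie.
One first proves (i) and a descent theorem for Witt vector cohomology. One
then argues by induction on the dimension, resolves $X$ by a hypercovering made
of de Jong's alterations \cite{dJ}, embeds the hypercovering in a simplicial
formal scheme, and applies Tsuzuki's proper descent theorem for rigid
cohomology \cite{Ts}. Bhatt and Scholze \cite[\S 11]{BS} have since extended
the descent theorem for Witt vectors to the $h$-topology. This streamlines one
step, but the alterations, the descent for rigid cohomology and the smooth
case remain. Nakkajima \cite{Na} describes all the slopes of rigid cohomology,
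again by proper hypercoverings and de Rham--Witt complexes. Berthelot
\cite{Be3} computes rigid cohomology by a de Rham--Witt complex with
coefficients, and relates this description to \eqref{Iso}. We know of no
earlier proof of \eqref{Iso} which does not pass through the smooth case.
\medskip

We look instead at the cone of the comparison morphism. Let $Z=\Spec R$ be a
reduced closed subscheme of affine space, and let $B$ be the natural integral
model of the ring of functions on its closed tube of radius $|p|^{1/p}$. Both
$B$ and $W(R)$ map onto $R$, and Frobenius is divisible by $p$ on both kernels.
It is therefore divisible by $p$ on the cone of $B\to W(R)$. It is also
divisible by $p$ on forms of positive degree. Finally, Frobenius maps each
closed tube into a smaller one, so the radius does not matter. None of these
three facts depends on the singularities of $Z$. Together they show that the
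cone has no slope $<1$.

Section \ref{SecWitt} contains the classical finiteness of Witt vector
cohomology, with a proof. In section \ref{SecSlopes} we give a meaning to
``slopes $\geq 1$'' for spaces of infinite dimension, in a way that passes from
the terms of a complex to its cohomology. The local computation is Proposition
\ref{Local}, and the theorem follows in section \ref{SecProof} by taking the
\v{C}ech complex of an affine open covering. Section \ref{SecEx} gives a
complement and some examples.

No result of \cite{BBE} is used. About rigid cohomology we assume only what is
needed to state the theorem, namely its construction and the fact that it is
finite dimensional with bijective Frobenius (see \ref{Rig}). Berthelot's proof
of finite dimensionality uses alterations, but the comparison itself does not
depend on it (Remark \ref{Rmks} (i)).
\medskip

The tools have all appeared before. The comparison morphism is that of
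\cite[\S 4]{BBE}, which comes from \cite[0, 1.3]{Il}. Shrinking tubes by
Frobenius is Dwork's trick, cf.\ \cite{Og}. Dividing Frobenius by $p$ on the
kernel of the map to $R$ is the first step of the Nygaard filtration
\cite{Ny}, and inverting operators congruent to $1$ modulo $p$ is routine in
syntomic cohomology \cite{FM}. The closest precedents for our use of these
tools are the work of \'Etesse and Le Stum \cite{ELS2}, who treat the slope $0$
part of rigid cohomology by means of $1-F$, and that of Caro and D'Addezio
\cite{CD}, who bound slopes, including fractional ones, in the crystalline
cohomology of smooth affine schemes by means of divided Frobenius maps.

\bigskip
\noindent\textit{Notations and conventions:} We write $\sigma$ for the
Frobenius of $W$ and of $K$, and $M_K$ for $M\otimes_WK$. \emph{Complete} means
$p$-adically separated and complete. An \emph{$F$-space} is a $K$-vector space,
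of any dimension, with a $\sigma$-linear endomorphism $F$; morphisms are
$K$-linear and commute with $F$. An \emph{isocrystal} is a finite dimensional
$F$-space on which $F$ is bijective. By Dieudonn\'e--Manin, an isocrystal has a
functorial decomposition $E=E^{<1}\oplus E^{\geq1}$ according to slopes, and
$E=E^{<1}$ if and only if $pF^{-1}$ is topologically nilpotent.

\section{Witt vector cohomology of a pair}\label{SecWitt}

The facts in this section are classical; for Proposition \ref{Finite}, compare
\cite[III]{Bl}, \cite[II, 2]{Il} and \cite[2.10]{BBE}.

\subsection{}\label{Witt}
Let $R$ be a $k$-algebra of finite type. On $W(R)$, the map $F$ raises the
coordinates to the $p$-th power, and
\[
FV=VF=p,\qquad V(x)V(y)=pV(xy).
\]
The ring $W(R)$ is complete. Indeed $p^nW(R)\subset V^nW(R)$, and a series
$\sum p^nx_n$ converges $V$-adically, with $n$-th remainder in $p^nW(R)$. If
$R$ is reduced, $W(R)$ has no $p$-torsion. In general, the kernel of the
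surjection $W(R)\to W(R_{\mathrm{red}})$ is killed by a power of $F$, hence by
a power of $p$, so that $W(R)_K=W(R_{\mathrm{red}})_K$.

\subsection{}\label{Pairs}
A \emph{pair} $(X,Y)$ consists of a proper $k$-scheme $X$ and a closed
subscheme $Y$. A morphism $(X',Y')\to(X,Y)$ is a $k$-morphism $X'\to X$ whose
restriction to $Y'$ factors through $Y$. Let $\sI$ be the ideal of $Y$, and let
$W\sI$, $W_n\sI$ be the sheaves of Witt vectors with coordinates in $\sI$. The
sequence
\[
0\to W\sI\to W\sO_X\to W\sO_Y\to0
\]
is exact on sections over affine open subsets.

The sheaf $W_n\sI$ is an iterated extension of copies of $\sI$. Hence it is
acyclic on affine open subsets, and $H^i(X,W_n\sI)$ has finite length over $W$.
The maps $W_{n+1}\sI\to W_n\sI$ are surjective on sections. By the
Mittag-Leffler criterion, $W\sI$ is acyclic on affine open subsets, and
$H^i(X,W\sI)=\varprojlim_nH^i(X,W_n\sI)$.

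\begin{prop}\label{Finite}
For any pair $(X,Y)$, the space $H^i(X,W\sI)_K$ is an isocrystal with slopes
$<1$.
\end{prop}

\begin{proof}
Let $\Lambda=W_\sigma[[V]]$ be the ring of power series in $V$ with
$cV=V\sigma(c)$ for $c\in W$. It is local and noetherian, and it acts on
$W\sI$, hence on $M=H^i(X,W\sI)$. As $V^n$ is injective on $W\sI$ with cokernel
$W_n\sI$, the kernel of $M\to H^i(X,W_n\sI)$ is $V^nM$. So $M/VM$ has finite
length and $\bigcap V^nM=0$. By successive approximation, $M$ is finitely
generated over $\Lambda$. So is its image $L$ in $M_K$.

Both $p$ and $V$ are injective on $L$, since $FV=p$. The snake lemma gives an
exact sequence
\[
0\to\Ker(V\,|\,L/pL)\to L/VL\xrightarrow{\ p\ }L/VL\to\Coker(V\,|\,L/pL)\to0,
\]
so the two outer terms have the same finite length. Now $L/pL$ is finitely
generated over the noncommutative discrete valuation ring $k_\sigma[[V]]$. It
is thus the sum of a module of finite length and a free module, and the rank of
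the latter is the difference of these two lengths. Hence $L/pL$ has finite
length, and $V^NL\subset pL$ for some $N$.

The $\Lambda$-module $\bigcap p^nL$ is finitely generated and $p$-divisible,
hence zero by Nakayama's lemma. Therefore $L$ is finitely generated over $W$,
and $V=pF^{-1}$ is topologically nilpotent on $L_K=M_K$.
\end{proof}

\section{A slope criterion}\label{SecSlopes}

The terms of the complexes to be compared have no slope decomposition. We
replace the condition ``all slopes are $\geq1$'' by the invertibility of
certain polynomials in $F$.

\begin{defn}
A \emph{test operator} is an expression
\[
T=1-p\sum_{j=1}^Nc_j\,(F/p)^j,\qquad N\geq1,\quad c_j\in W.
\]
It acts additively on every $F$-space, and commutes with all morphisms. An
$F$-space is \emph{steep} if every test operator is bijective on it. A morphism
of $F$-spaces is an \emph{equivalence} if its kernel and cokernel are steep.
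\end{defn}

For instance, a space on which $F=0$ is steep.

\begin{lem}\label{Stable}
\textup{(i)} If $E_1\to E_2\to E\to E_3\to E_4$ is an exact sequence of
$F$-spaces and the $E_i$ are steep, then $E$ is steep. Products and inverse
limits of steep spaces are steep, and so is the cohomology of a complex of
steep spaces.

\textup{(ii)} A composite of equivalences is an equivalence.

\textup{(iii)} If a morphism $u$ of complexes of $F$-spaces is an equivalence
in each degree, the spaces $H^i(\Cone u)$ are steep.
\end{lem}

\begin{proof}
The first assertion is the five lemma. It covers kernels and cokernels of
morphisms between steep spaces, and the case of products is clear; the rest of
(i) follows. For (ii), apply (i) to the exact sequence of kernels and cokernels
of a composite. For (iii), apply (i) to the long exact sequence
\[
\cdots\to H^{i+1}(\Ker u)\to H^i(\Cone u)\to H^i(\Coker u)\to\cdots.\qedhere
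\]
\end{proof}

The next lemma produces steep spaces. For a complete module it amounts to
summing a geometric series. We also need it for cokernels, which may fail to be
separated, and we use the standard argument for derived complete modules.

\begin{lem}\label{Divisible}
Let $M$ be the kernel or the cokernel of a linear map between complete
$W$-modules, and let $\Phi$ be a $\sigma$-linear endomorphism of $M$. Then
$M_K$, with $F=p\Phi$, is steep.
\end{lem}

\begin{proof}
Consider the endomorphism $\delta:(x_n)\mapsto(x_n-px_{n+1})$ of $M^{\N}$. For a
complete module it is bijective, with inverse
$(y_n)\mapsto(\sum_jp^jy_{n+j})$. As $M\mapsto M^{\N}$ is exact, it is bijective
for the given $M$.

A test operator has the form $T=1-p\psi$, where $\psi$ is an additive
endomorphism of $M$. It is enough to show that $T$ is bijective on $M$. If
$Tx=0$, then $\delta$ kills $(\psi^nx)$, so $x=0$. Given $y\in M$, let $(x_n)$ be
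the preimage of $(\psi^ny)$ under $\delta$. The sequences $(x_{n+1})$ and
$(\psi x_n)$ have the same image under $\delta$. Hence $x_1=\psi x_0$, and
$Tx_0=x_0-px_1=y$.
\end{proof}

\begin{lem}\label{Orth}
Every morphism from an isocrystal $E$ with slopes $<1$ to a steep space is
zero.
\end{lem}

\begin{proof}
It suffices to show that each $x\in E$ is killed by a test operator. Put
$V=pF^{-1}$. Since $V^nx\to0$, the $W$-module $L=\sum_{n\geq0}WV^nx$ is finitely
generated. For large $N$, it is generated by $x,\dots,V^{N-1}x$, and
$V^Nx\in pL$. Thus $V^Nx=p\sum_{n<N}c_nV^nx$ with $c_n\in W$. Applying
$V^{-N}=(F/p)^N$ gives
\[
x-p\sum_{n<N}\sigma^N(c_n)\,(F/p)^{N-n}x=0.\qedhere
\]
\end{proof}

\section{Witt vectors and functions on tubes}\label{SecLocal}

In this section $Z=\Spec R$ is a closed subscheme of $\A^d_k$. We construct the
map from functions on the tube of $Z$ to $W(R)_K$, and show that it is an
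equivalence. Neither side sees nilpotent elements, so we replace $R$ by
$R_{\mathrm{red}}$.

\subsection{}\label{Tubes}
Let $A=W\langle t_1,\dots,t_d\rangle$ be the completed polynomial ring, with the
$\sigma$-linear lifting of Frobenius $F(t_l)=t_l^p$. Let $J=(p,f_1,\dots,f_r)$
be the kernel of $A\to R$. For $m\geq1$, set
\[
B_m=\Big(A\langle u_1,\dots,u_r\rangle/(pu_j-f_j^{p^m})_j\Big)
\Big/\,p\text{-torsion}.
\]
This ring is noetherian, complete and $p$-torsion free. The elements $f\in A$
with $f^{p^m}\in pB_m$ form an ideal, which contains $J$. Hence $B_m$ has the
following universal property.
\begin{itemize}
\item[(U)] Let $S$ be a complete $p$-torsion free ring. A ring homomorphism
$h:A\to S$ extends to $B_m$ if and only if $h(f)^{p^m}\in pS$ for all $f\in J$,
and the extension is unique.
\end{itemize}
By (U), the identity of $A$ extends to $\rho:B_{m+1}\to B_m$. Since
$F(f)^{p^m}\equiv f^{p^{m+1}}\bmod p$, the map $F$ extends to
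$\varphi:B_m\to B_{m+1}$. Thus $F$ extends to an endomorphism of each $B_m$, and
by uniqueness
\begin{equation}\label{Dwork}
\rho\varphi=F\ \text{ on }B_m,\qquad\varphi\rho=F\ \text{ on }B_{m+1}.
\end{equation}

The ring $B_{m,K}$ is the affinoid algebra of the closed tube defined by
$|f_j|\leq|p|^{1/p^m}$ for all $j$. These affinoids form an increasing
admissible covering of the tube $\tube{Z}$, which is defined by $|f_j|<1$. The
functions and the differential forms on $\tube{Z}$ are therefore the
$F$-spaces
\[
\sA=\varprojlim_mB_{m,K},\qquad
\Omega^j(Z)=\bigoplus_{l_1<\dots<l_j}\sA\,dt_{l_1}\wedge\dots\wedge dt_{l_j}.
\]

\subsection{}\label{Maps}
Let $s:A\to W(R)$ be the $W$-algebra homomorphism sending $t_l$ to the
Teichm\"uller representative of its class in $R$. It commutes with $F$ and
lifts $A\to R$. For $f\in J$, we thus have $s(f)=V(y)$ for some $y$, and
\begin{equation}\label{Power}
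s(f)^p=p^{p-1}V(y^p).
\end{equation}
By \ref{Witt} and (U), $s$ extends to homomorphisms $s_m:B_m\to W(R)$, which
commute with $F$ and satisfy $s_{m+1}=s_m\rho$. They define a morphism of
$F$-spaces
\[
s_Z:\sA\to W(R)_K.
\]

Let $\pi:\A^{d'}\to\A^d$ be a \emph{coordinate map}, by which we mean that each
$\pi^*t_l$ is a coordinate of $\A^{d'}$. Suppose that $\pi$ maps a closed
subscheme $Z'$ into $Z$. On $A$, the map $\pi^*$ commutes with $F$ and $s$. By
(U), it extends to the rings $B_m$ and still commutes with them. So
$\Omega^\bullet(Z)$, its Frobenius, and $s_Z$ are functorial for coordinate
maps.

\begin{prop}\label{Local}
\textup{(i)} For $j\geq1$, the space $\Omega^j(Z)$ is steep.

\textup{(ii)} The morphism $s_Z:\sA\to W(R)_K$ is an equivalence.
\end{prop}

\begin{proof}
Since $F(dt_l)=pt_l^{p-1}dt_l$, Frobenius is divisible by $p$ on the complete
module $\bigoplus B_m\,dt_{l_1}\wedge\dots\wedge dt_{l_j}$ when $j\geq1$.
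Assertion (i) follows from Lemma \ref{Divisible} by taking the limit over $m$.
We prove (ii) in three steps.
\smallskip

a) \emph{The map $s_{1,K}$ is an equivalence.} The composite
$B_1\to W(R)\to R$ extends $A\to R$, so it is surjective. Let $I$ be its kernel.
By \eqref{Power}, $s_1(u_j)\in p^{p-2}VW(R)$, so $u_j\in I$. As
$B_1=A+\sum u_jB_1$, the ideal $I$ is generated by $p$, the $f_j$ and the $u_j$.
We have
\[
F(f_j)\in f_j^p+pB_1=pB_1,\qquad F(u_j)=F(f_j)^p/p\in p^{p-1}B_1,
\]
and therefore $F(I)\subset pB_1$. We also have $F(VW(R))=pW(R)$. Since $B_1$ and
$W(R)$ have no $p$-torsion, we get two morphisms between two-term complexes,
\[
\iota,\ F/p\ :\ \big(I\xrightarrow{s_1}VW(R)\big)\longrightarrow
\big(B_1\xrightarrow{s_1}W(R)\big),
\]
where $\iota$ is the inclusion and $F/p$ is $\sigma$-linear. The cokernel of
$\iota$ is the complex $R\xrightarrow{\mathrm{id}}R$, so $\iota$ is a
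quasi-isomorphism. Hence $\Phi=(F/p)\circ\iota^{-1}$ is a $\sigma$-linear
endomorphism of $\Ker s_1$ and of $\Coker s_1$, with $p\Phi=F$. We conclude by
Lemma \ref{Divisible}.
\smallskip

b) \emph{Each $s_{m,K}$ is an equivalence.} By \eqref{Dwork}, $F$ vanishes on
the kernel and on the cokernel of $\rho$. So $\rho_K$ is an equivalence, and
Lemma \ref{Stable} (ii) applies to $s_m=s_1\rho^{m-1}$.
\smallskip

c) \emph{Passage to the limit.} The sequence
\[
0\to\sA\to\prod_mB_{m,K}\xrightarrow{\ \partial\ }\prod_mB_{m,K}\to0,
\qquad\partial(x_m)=(x_m-\rho x_{m+1}),
\]
is exact. Indeed, $A_K$ has dense image in $B_{m,K}$, so any element $(y_m)$ of
the product can be written $y_m=a_m+p^mb_m$ with $a_m\in A_K$ and $b_m\in B_m$.
A preimage is then given by
\[
x_m=\sum_{n\geq m}p^n\rho^{n-m}(b_n)-\sum_{n<m}a_n .
\]
The $s_m$ map this sequence to the analogous exact sequence for the constant
inverse system $W(R)_K$. Put $P=\prod\Ker s_{m,K}$ and $Q=\prod\Coker s_{m,K}$;
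these spaces are steep by b). The snake lemma gives an exact sequence
\[
0\to\Ker s_Z\to P\to P\to\Coker s_Z\to Q\to Q,
\]
and Lemma \ref{Stable} (i) ends the proof.
\end{proof}

\section{Proof of the main theorem}\label{SecProof}

We write both cohomologies as \v{C}ech complexes and apply Proposition
\ref{Local} to each term. The comparison is first made for pairs.

\subsection{}\label{Rig}
We recall the construction of rigid cohomology with compact supports
(\cite{Be1}, \cite[\S1]{Be2}, \cite{LS}). Let $(X,Y)$ be a pair, and
$U=X\setminus Y$. An \emph{atlas} of $X$ is a finite affine open covering
$(X_\alpha)$ together with closed immersions
$X_\alpha\hookrightarrow\A_k^{d_\alpha}$. As $X$ is separated, the intersection
$X_{\alpha_0\dots\alpha_n}$ is closed in
$\A_k^{d_{\alpha_0}}\times\dots\times\A_k^{d_{\alpha_n}}$. The projections
between these products are coordinate maps, so we obtain a \v{C}ech--de Rham
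double complex of $F$-spaces, with terms
\[
\prod_{\alpha_0,\dots,\alpha_n}\Omega^j(X_{\alpha_0\dots\alpha_n}).
\]
Let $D(X)$ be its total complex. Define $D(Y)$ by the induced atlas, and let
$D(X,Y)=(D(X)\to D(Y))\tot$, where the subscript denotes the total complex. The
tubes involved are quasi-Stein, so coherent sheaves on them have no higher
cohomology \cite{Ki}, and Berthelot's definition reads
\[
H^*\rigc(U/K)=H^*(D(X,Y)),
\]
with Frobenius induced by $F$.

Let $g:(X',Y')\to(X,Y)$ be a morphism of pairs, and choose atlases of $X$ and
$X'$. The open sets $X'_\beta\cap g^{-1}(X_\alpha)$, embedded in
$\A_k^{d'_\beta}\times\A_k^{d_\alpha}$, form a second atlas of $X'$. Let
$\widetilde D(X',Y')$ be its complex. The two projections give morphisms
\begin{equation}\label{Zigzag}
D(X,Y)\longrightarrow\widetilde D(X',Y')\longleftarrow D(X',Y').
\end{equation}
We use the following standard facts.
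\begin{itemize}
\item[(R1)] The second arrow of \eqref{Zigzag} is a quasi-isomorphism, and the
resulting maps $g^*$ on cohomology are compatible with composition. If $g$
restricts to an isomorphism $X'\setminus Y'\to X\setminus Y$, then $g^*$ is an
isomorphism. This is how $H^*\rigc(U/K)$ is independent of the atlas and of the
compactification (\cite{Be1}, \cite{LS}).
\item[(R2)] The $F$-space $H^i\rigc(U/K)$ is an isocrystal (\cite[3.9]{Be2},
\cite[2.1]{ELS1}).
\end{itemize}

\subsection{}\label{Comp}
Let $C(X)$ be the \v{C}ech complex with terms
$\prod W(\sO(X_{\alpha_0\dots\alpha_n}))_K$, and let
$C(X,Y)=(C(X)\to C(Y))\tot$. By \ref{Pairs}, the cohomology of $C(X,Y)$ is
$H^*(X,W\sI)_K$. Define
\[
a:D(X,Y)\to C(X,Y)
\]
to be $s_Z$ on each factor $\Omega^0(Z)$, and zero on forms of positive degree.
By the functoriality noted in \ref{Maps}, $a$ is a morphism of complexes of
$F$-spaces. For the same reason, it maps \eqref{Zigzag} to the diagram of
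\v{C}ech complexes which computes $g^*$ on Witt vector cohomology. Hence the
maps
\[
a^i:H^i\rigc(U/K)\to H^i(X,W\sI)_K
\]
are independent of the atlas (take $g=\mathrm{id}$), and functorial in the pair
$(X,Y)$.

\begin{thm}\label{MainPairs}
For any pair $(X,Y)$, the map $a^i$ is surjective, with kernel
$H^i\rigc(U/K)^{\geq1}$.
\end{thm}

\begin{proof}
In each degree, $a$ is a finite direct sum of maps $s_Z$ and of maps
$\Omega^j(Z)\to0$ with $j\geq1$. By Proposition \ref{Local}, it is an
equivalence in each degree. By Lemma \ref{Stable} (iii), the spaces
$E^i=H^i(\Cone a)$ are steep. The maps $H^i(X,W\sI)_K\to E^i$ are then zero, by
Proposition \ref{Finite} and Lemma \ref{Orth}. So the long exact sequence of
the cone breaks into short exact sequences
\begin{equation}\label{Short}
0\to E^{i-1}\to H^i\rigc(U/K)\xrightarrow{\ a^i\ }H^i(X,W\sI)_K\to0.
\end{equation}
By (R2), the three terms are isocrystals. The last one has slopes $<1$. The
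first has slopes $\geq1$, by Lemma \ref{Orth} applied to the inclusion of
$(E^{i-1})^{<1}$ in $E^{i-1}$. The theorem follows.
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{Main}.}
A compactification of $U$ exists by Nagata's theorem. Theorem \ref{MainPairs}
provides isomorphisms of isocrystals
\begin{equation}\label{IsoPairs}
H^i\rigc(U/K)^{<1}\riso H^i(X,W\sI)_K,
\end{equation}
functorial in the pair $(X,Y)$.

Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be two pairs with complement $U$. Let $X$ be the
scheme-theoretic closure of $U$ in $X_1\times X_2$, and
$Y=(X\setminus U)_{\mathrm{red}}$. The two projections are morphisms of pairs
which restrict to the identity of $U$. By (R1) and \eqref{IsoPairs}, they induce
isomorphisms
\[
H^i(X_1,W\sI_1)_K\riso H^i(X,W\sI)_K\xleftarrow{\ \sim\ }H^i(X_2,W\sI_2)_K .
\]
These identifications are transitive, because they correspond to those of
rigid cohomology. This proves (i), and turns \eqref{IsoPairs} into the
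canonical isomorphism \eqref{Iso}.

In both theories, the two functorialities in $U$ are defined by morphisms of
pairs. A proper morphism $U'\to U$ extends to a morphism of suitable
compactifications $g:X'\to X$ with $g^{-1}(U)=U'$, and its pull-back is $g^*$.
An open subset $U_0\subset U$ is the complement of a closed subscheme
$Y_0\supset Y$ of $X$, and its push-forward is induced by $(X,Y)\to(X,Y_0)$. So
\eqref{Iso} commutes with both. Finally, the excision sequences for
$U_0\subset U$ are the long exact sequences attached to the composites
\[
D(X)\to D(Y_0)\to D(Y),\qquad C(X)\to C(Y_0)\to C(Y),
\]
formed with one atlas of $X$, and $a$ maps the first composite to the second.
\hfill$\Box$

\begin{rmks}\label{Rmks}
(i) The sequence \eqref{Short}, with steep kernel, was obtained without (R2).
It shows that, for every test operator $T$, the map $a^i$ identifies the
kernels of $T$ on the two cohomologies. The finiteness of rigid cohomology
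serves only to express this in terms of a slope decomposition.

(ii) The isomorphism \eqref{Iso} is the one of \cite{BBE}. Indeed, for our
lifting of Frobenius, the ring homomorphism $\sA\to W(R)_K$ of
\cite[4.4]{BBE} is continuous and sends each $t_l$ to its Teichm\"uller
representative. It is therefore equal to $s_Z$, and both constructions are
globalized by \v{C}ech complexes.
\end{rmks}

\section{Complements and examples}\label{SecEx}

We indicate what remains of the argument without properness, and illustrate
the local computation.

\subsection{}
Let $X$ be any separated $k$-scheme of finite type. The complexes $D(X)$ and
$C(X)$ are still defined, and they compute the convergent cohomology of $X$ and
$H^*(X,W\sO_X)_K$. These spaces may have infinite dimension. Nevertheless,
Proposition \ref{Local} and Lemma \ref{Stable} show that the cone of
$D(X)\to C(X)$ has steep cohomology. For $0\leq m<n$, the operator
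\[
p^m-F^n=p^m\big(1-p^{n-m}(F/p)^n\big)
\]
is $p^m$ times a test operator. Consequently its cones on $D(X)$ and on $C(X)$
are quasi-isomorphic.

\subsection{}
If $Z$ is the origin of $\A^1_k$, then $\sA$ is the ring of functions on the
open unit disc, and $s_Z$ is evaluation at $0$. The functions
$(F/p)^n(t)=t^{p^n}/p^n$ in its kernel are bounded on each closed disc of radius
$<1$, but not uniformly in the radius. This is why the proof treats the closed
tubes first.

If $Z=\A^1_k$, then $\sA=A_K$, and $s_Z$ is injective but not surjective. On its
cokernel, the divided Frobenius $\Phi$ sends the class of $V^n[t]$ to that of
$V^{n-1}[t]$, where $[t]$ is the Teichm\"uller representative.

\subsection{}
The factor $p$ in the definition of a test operator cannot be omitted. The
operator $1-F/p$ kills the class of a point in
$H^2_{\mathrm{rig}}(\mathbb{P}^1_k/K)$, whereas
$H^2(\mathbb{P}^1_k,W\sO)=0$. So $1-F/p$ is not injective on the kernel in
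\eqref{Short}.

\end{document}
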